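# Asymptotically optimal multimedia IPP codes of every length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang, Cheng, Miao and Wu found the largest size of a strong multimedia IPP code for two colluders when the length is 3 and the alphabet size is $q\equiv0,1,2,5\pmod 6$. We determine this size asymptotically, including the leading constant, for every length. We also determine the optimal large-alphabet rate against $t$ colluders, exactly when $t$ is a power of two and up to $O(t^{-6/5})$ in general. Finally, we show that the exact formula for length 3 holds for all $q\ge35$.

## 1. Introduction

Let $Q$ be an alphabet of size $q$ and let $C\subseteq Q^n$ be a code. For $A\subseteq C$ put $\operatorname{desc}(A)=A(1)\times\dots\times A(n)$, where $A(i)=\{a_i:a\in A\}$.

The code $C$ is a **$t$-MIPPC** (multimedia identifiable parent property code) if, for every nonempty $A\subseteq C$ with $|A|\le t$, all sets $A'\subseteq C$ with $|A'|\le t$ and $\operatorname{desc}(A')=\operatorname{desc}(A)$ have a common word. It is a **$t$-SMIPPC** (strong MIPPC) if this holds with no restriction on $|A'|$. The strong property allows a colluder to be traced in linear time [1].

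Write $M_t(n,q)$ and $S_t(n,q)$ for the respective maximum sizes, so that $S_t\le M_t$. The 2-MIPPCs are exactly the $\overline2$-separable codes [2].

### Previous results

*Lengths 2 and 3.* The main construction of Jiang, Cheng, Miao and Wu [1] gives
$$S_2(3,q)=q^2+\binom q2\qquad(q>2,\ q\equiv0,1,2,5\bmod 6).\tag{1}$$
Cheng, Ji and Miao [3] had found this value for separable codes. Length 2 is the Zarankiewicz problem for 4-cycles. Further constructions of length $t+1$ appear in [4].

*Two colluders, general length.* Gao and Ge [5] proved
$$M_2(n,q)\le q^{\lceil2n/3\rceil}+\binom{q^{\lfloor n/3\rfloor}}2.$$
The theorem of Frankl and Füredi on union-free families [6] implies $M_2(n,q)=\Theta(q^{\lceil4n/3\rceil/2})$, but gives neither the leading constant nor the strong property. The recent sharp results of Liu, Shangguan and Zhang [7] concern $t$-union-free families with $t\ge3$. For strong codes, the best general lower bound we know is the probabilistic bound $\Omega(q^{2n/3})$.

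*General $t$.* Gu, Cheng, Kabatiansky and Miao [8] proved $M_t(n,q)=\Omega(q^{tn/(2t-1)})$; see [9] for strong codes. Define
$$R_t=\limsup_{n\to\infty}\ \limsup_{q\to\infty}\ \frac{\log_qM_t(n,q)}n.$$
Together with the upper bound of Cheng, Fu, Jiang, Lo and Miao [2], this gives
$$\frac12+\frac1{4t-2}=\frac t{2t-1}\le R_t\le\frac12+\frac1{2t}.$$
The lower bound was known to be optimal for $t=2$ [8].

### New results

**Theorem 1.** *Fix $n\ge2$. As $q\to\infty$, both $S_2(n,q)$ and $M_2(n,q)$ equal*
$$\begin{cases}(3/2+o(1))\,q^{2k}&\text{if }n=3k,\\ (1+o(1))\,q^{2k+1}&\text{if }n=3k+1,\\ (1+o(1))\,q^{2k+3/2}&\text{if }n=3k+2.\end{cases}$$

To our knowledge the leading constant is new for every $n\ge4$, even for separable codes. For strong codes with $3\nmid n$, the theorem also improves the exponent of the probabilistic bound.

**Theorem 2.**

(a) *If $t\ge2$ is a power of two, then $M_t(n,q)=O(q^{\lceil tn/(2t-1)\rceil})$ and $R_t=t/(2t-1)$.*

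(b) *As $t\to\infty$ through all integers, $R_t=\frac12+\frac1{4t}+O(t^{-6/5})$.*

*Both statements also hold for strong codes.*

Part (a) transfers to these codes a bound of Lefmann, Pudlák and Savický [10] for sparse parity-check matrices. For $t=2^j-1$, part (a) and monotonicity give only the old bound $\frac12+\frac1{2t}$, so part (b) needs a further argument.

**Theorem 3.** *The formula in (1) holds for every $q\ge5$, except possibly for $q\in\{10,15,16,22,28,33,34\}$.*

We were unable to consult the texts of [4] and of the recent related preprint [11]. In particular, Theorem 3 may overlap with [4]. Our main contributions are Theorems 1 and 2.

In estimates with $q\to\infty$, implied constants may depend on $n$ and $t$.

## 2. Preliminaries

A *symbol* is a pair $(i,\alpha)\in[n]\times Q$. We regard a word as a set of $n$ symbols, and write $V(B)$ for the set of symbols occurring in a set $B$ of words.

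Call a nonempty set $B$ of words **$t$-bad** if

- $B\subseteq\operatorname{desc}(A)$ for some $A\subseteq B$ with $|A|\le t$, and
- every symbol of $V(B)$ occurs in at least two words of $B$.

A **rectangle** is a set of four distinct words $(u,w),(v,w),(u,w'),(v,w')$, written with respect to some partition of the coordinates into two parts.

**Lemma 4.** *A code with no $t$-bad subset is a $t$-SMIPPC. A 2-bad set has between $4$ and $2^n$ words, and if it has four words then it is a rectangle.*

*Proof.* Let $A\subseteq C$ with $1\le|A|\le t$, and put $B=\operatorname{desc}(A)\cap C$. Since $B$ is not bad, some symbol occurs in exactly one word $c\in B$. Every $A'\subseteq C$ with $\operatorname{desc}(A')=\operatorname{desc}(A)$ lies in $B$ and uses that symbol. Hence it contains $c$.

Now let $B$ be 2-bad, with $a,b\in B\subseteq\operatorname{desc}\{a,b\}$. Then $2\le|B|\le2^n$, so $a\ne b$. Wherever $a$ and $b$ differ, each of their two symbols occurs in another word. Thus $|B|\ge4$. If $B=\{a,b,c,d\}$, then $c$ and $d$ take opposite symbols in all these coordinates, so $B$ is a rectangle. ∎

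Both $M_t$ and $S_t$ are nondecreasing in $n$ and $q$. Grouping coordinates into blocks of length $d$ gives
$$M_t(dn,q)\le M_t(n,q^d),\qquad S_t(dn,q)\le S_t(n,q^d),\tag{2}$$
because sets with equal descendant sets after grouping also have equal descendant sets before grouping.

**Upper bounds in Theorem 1.** These follow from the standard count of 4-cycles (cf. [5, 6]). A 2-MIPPC has no rectangle, since the two diagonals of a rectangle are disjoint and have the same descendant set.

Split each word as $(u,w)\in Q^\ell\times Q^{n-\ell}$, and let $d_w$ be the number of words ending in $w$. Then $\sum_w\binom{d_w}2\le\binom{q^\ell}2$. The inequality $d_w\le1+\binom{d_w}2$ and the Cauchy–Schwarz inequality give, respectively,
$$|C|\le q^{n-\ell}+\binom{q^\ell}2,\qquad |C|\le q^{n-\ell}+q^{(n+\ell)/2}.\tag{3}$$
For $n=3k$ or $3k+1$, use the first bound with $\ell=k$. For $n=3k+2$, use the second with $\ell=k+1$.

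It remains to construct large codes with no 2-bad set. In Sections 3 and 4, "bad" means 2-bad.

## 3. Lengths not divisible by three

**Proposition 5.** *For fixed $k\ge1$ and prime powers $q$, we have $S_2(3k+1,q)\ge q^{2k+1}-O(q^{2k})$.*

Like Frankl and Füredi [6], we use equations over a field together with nonvanishing determinants. Our equations are different, and lose no constant factor.

*Proof.* Put $m=2k+1$. Choose affine functions $f_1,g_1,\dots,f_k,g_k:\mathbb F_q^m\to\mathbb F_q$ independently and uniformly at random. Denote their linear parts by $f_j^\circ,g_j^\circ$. When all $g_j(x)\ne0$, define
$$s_j(x)=\frac{f_j(x)}{g_j(x)},\qquad c(x)=(x,s_1(x),\dots,s_k(x))\in\mathbb F_q^{3k+1}.$$
Let $H(x)$ be the $2k\times m$ matrix with rows $g_j^\circ$ and $h_j=f_j^\circ-s_j(x)g_j^\circ$, for $1\le j\le k$. Call $x$ *regular* if all $g_j(x)\neq0$ and every square submatrix of $H(x)$ is nonsingular. For regular $x$,
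$$\text{a nonzero vector annihilated by $\rho$ rows of $H(x)$ has at least $\rho+1$ nonzero entries.}\tag{4}$$

Let $C=\{c(x):x\text{ regular}\}$. For fixed $x$, the values $f_j(x),g_j(x)$ are independent of the linear parts. Conditional on these values, with all $g_j(x)\ne0$, the matrix $H(x)$ is therefore uniformly random. So $x$ is regular with probability $1-O(1/q)$, and
$$\mathbb E|C|=q^{2k+1}-O(q^{2k}).$$

*Step 1: $C$ has no rectangle.* A rectangle would have the form
$$c(x),\quad c(x+\delta),\quad c(x+\varepsilon),\quad c(x+\delta+\varepsilon),$$
where $\delta,\varepsilon$ are nonzero and have disjoint supports. Fix $j$. Up to interchanging $\delta$ and $\varepsilon$, we have
$$s_j(x)=s_j(x+\delta)=s,\qquad s_j(x+\varepsilon)=s_j(x+\delta+\varepsilon)=s'.$$
Thus both $f_j^\circ-sg_j^\circ$ and $f_j^\circ-s'g_j^\circ$ annihilate $\delta$. If $s\ne s'$, then both rows $g_j^\circ,h_j$ annihilate $\delta$. If $s=s'$, then $h_j$ annihilates both $\delta$ and $\varepsilon$.

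Summing over $j$, the number of rows annihilating $\delta$ plus the number annihilating $\varepsilon$ is at least $2k$. By (4), the two disjoint supports have total size at least $2k+2>m$, a contradiction.

*Step 2: if $k=1$, then $C$ has no bad set.* By (4), two words of $C$ cannot differ in exactly one coordinate. Suppose $B$ is bad, with $a,b\in B\subseteq\operatorname{desc}\{a,b\}$. Then $a,b$ differ in all four coordinates, and each other word of $B$ agrees with $b$ on a 2-subset of $[4]$.

Since all symbols of $a$ and $b$ are repeated, these 2-sets cover $[4]$ and have no common point. They intersect pairwise by Step 1. But pairwise intersecting 2-sets either have a common point or lie in a 3-set. This is a contradiction.

*Step 3: if $k\ge2$, then $C$ has few bad sets on average.* By Step 1 and Lemma 4, a bad set is $c(X)$ for some $X$ with $|X|\ge5$ contained in a box $\prod_{i=1}^m\{a_i,b_i\}$. There are $O(q^{2m})$ such sets $X$.

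A line projects injectively onto some coordinate, and a plane onto some two coordinates. Hence no three points of $X$ are collinear and no five are coplanar.

If $c(X)$ is bad, then for each $j$ one of the following events occurs.

- For some $s$, the function $f_j-sg_j$ vanishes on $X$. As $X$ contains four affinely independent points, this has probability at most $q\cdot q^{-4}$.
- For some $s\ne s'$, the function $f_j-sg_j$ vanishes at three points of $X$, and $f_j-s'g_j$ vanishes at two others. For fixed $s\neq s'$ these functions are independent and uniform. So this has probability $O(q^2\cdot q^{-3}\cdot q^{-2})$.

The events for different $j$ are independent. The expected number of bad sets is therefore
$$O(q^{2m-3k})=O(q^{k+2})=O(q^{2k}).$$
Deleting one word from each bad set completes the proof. ∎

For arbitrary $q$, use a prime $p\le q$ with $p=(1-o(1))q$. This proves Theorem 1 for $n=3k+1$.

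Since $6k+4=3(2k+1)+1$, inequality (2) now gives
$$S_2(3k+2,q)\ge S_2(6k+4,\lfloor\sqrt q\rfloor)=(1+o(1))q^{2k+3/2}.$$
This proves Theorem 1 for $n=3k+2$.

## 4. Lengths divisible by three

Let $n=3k$. Throughout this section, $D$ denotes a $k$-subset of $[n]$. Two words are *$D$-twins* if they differ exactly on $D$. A code uses two kinds of **resources**:

- a *$D$-face* is the restriction of one of its words to $[n]\setminus D$;
- a *$D$-difference* is the unordered pair $\{a|_D,b|_D\}$ for a pair of $D$-twins $a,b$ in the code.

Each resource involves exactly $2k$ symbols. Over $Q$ there are $q^{2k}$ possible $D$-faces and $(q(q-1))^k/2$ possible $D$-differences.

We construct one finite code that uses these resources in the ratio $2:1$ for every $D$ simultaneously, and then pack copies of it. Packing a fixed structure is a standard strategy, used for example in [7].

### 4.1 The finite code

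**Lemma 6.** *There are an even integer $\gamma>0$ and a finite code $G$ of length $3k$ with $3\gamma/2$ words such that:*

1. *$G$ has minimum distance $k$ and no bad set;*
2. *for each $D$, it has exactly $\gamma$ distinct $D$-faces and $\gamma/2$ pairs of $D$-twins;*
3. *distinct pairs of $D$-twins use distinct sets of symbols on $D$.*

*Proof.* Take a noncommuting variable $X_D$ for each $D$. Consider the $\mathbb F_2$-algebra whose basis consists of the monomials with no repeated variable. Multiplication is concatenation, and a product with a repeated variable is zero. (This is the algebra of Milnor's reduced Magnus expansion, taken modulo 2.)

Elements with constant term zero are nilpotent, so the elements with constant term 1 form a finite group $\Gamma$. Put $\gamma=|\Gamma|$. Let $\operatorname{supp}(g)$ be the union of the sets $D$ for which $X_D$ occurs in $g$. Each $\Gamma_i=\{g\in\Gamma:i\notin\operatorname{supp}(g)\}$ is a subgroup. Define the word
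$$w(g)=(g\Gamma_1,\dots,g\Gamma_n).$$

The words $w(g)$ and $w(h)$ differ exactly on $\operatorname{supp}(g^{-1}h)$. So distinct group elements give words at distance at least $k$. Moreover, the unique $D$-twin of $w(g)$ is $w(g\sigma_D)$, where $\sigma_D=1+X_D$ is an involution.

Let $G$ consist of the $\gamma$ words $w(g)$ and $\gamma/2$ further words, each made of new symbols that occur nowhere else. Property 2 follows.

*There is no bad set.* A bad set $B$ cannot contain one of the further words. Translating on the left, we may assume $w(1),w(b)\in B\subseteq\operatorname{desc}\{w(1),w(b)\}$, with $b\ne1$. Fix a longest monomial of $b$, and let $X_D$ be its last variable. We claim that every other word $w(c)\in B$ differs from $w(b)$ throughout $D$. This contradicts badness.

The claim is clear for $c=1$. Otherwise write $c=1+P$ and $c^{-1}b=1+R$, with $P,R\ne0$. In each coordinate $w(c)$ agrees with $w(1)$ or $w(b)$, so $c$ and $c^{-1}b$ have disjoint supports. Thus $P$ and $R$ share no variable, and there is no cancellation in
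$$b=1+P+R+PR.$$
Every longest monomial of $b$ therefore comes from $PR$ and ends in a variable of $R$. Hence $D\subseteq\operatorname{supp}(c^{-1}b)$, as claimed.

*Property 3.* Suppose two pairs of $D$-twins use the same two symbols in a coordinate $i\in D$. After translating and relabelling, the pairs correspond to $\{1,\sigma_D\}$ and $\{h,h\sigma_D\}$, with $h\in\Gamma_i$ and $\sigma_Dh\sigma_D\in\Gamma_i$. Write $h=1+P$. Then $X_D$ does not occur in $P$, and
$$\sigma_Dh\sigma_D=1+P+X_DP+PX_D.$$
Membership in $\Gamma_i$ forces $X_DP=PX_D$. The monomials on the left begin with $X_D$ and those on the right do not. So $P=0$, and the two pairs coincide. ∎

### 4.2 Packing

We use the following special case of a theorem of Delcourt and Postle [12, Corollary 1.17]. A similar theorem was proved independently in [13].

**Matching theorem.** *Fix integers $r,g\ge2$ and reals $\beta\in(0,1)$, $K>0$. Let $\mathcal H$ be a multi-hypergraph with edges of size at most $r$, degrees at most $d$, and pair codegrees at most $d^{1-\beta}$. Declare some matchings of sizes between $2$ and $g$ to be conflicts. Let $\Delta_{j,\ell}$ be the maximum number of conflicts of size $j$ containing $\ell$ given edges. Suppose that*
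$$\Delta_{j,1}\le Kd^{j-1}\ \ (j\ge2),\qquad \Delta_{j,\ell}\le d^{j-\ell-\beta}\ \ (2\le\ell<j),\qquad\Delta_{2,1}\le d^{1-\beta}.$$
*Then, as $d\to\infty$, there is a matching with at least $(1-o(1))e(\mathcal H)/d$ edges that contains no conflict.*

The two codegree hypotheses in [12] on conflicts of size two both follow from our bound on $\Delta_{2,1}$.

A *copy* of $G$ is its image under injections of its $n$ coordinate alphabets into $Q$. Put $v=|V(G)|$. There are $Z=\Theta(q^v)$ copies, and $O(q^{v-y})$ of them contain any given set of $y$ symbols.

Let the vertices of $\mathcal H$ be all possible resources over $Q$. Each copy gives one edge, consisting of the resources it uses. By symmetry and Lemma 6, every face has degree $Z\gamma/q^{2k}$, and every difference has the larger degree
$$d=\frac{Z\gamma}{(q(q-1))^k}=\Theta(q^{v-2k}).$$
Distinct resources of $G$ have distinct symbol sets, by property 3. Together they involve at least $2k+1$ symbols, so pair codegrees are $O(d/q)$.

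A *conflict* is a matching of copies $G_1,\dots,G_j$, with $j\ge2$, whose union contains a bad set $B$ meeting every $G_i$. Words in different copies of a matching share no face, so they are at distance at least $k+1$. In particular, the sets $B_i=B\cap G_i$ partition $B$, and $j\le2^n$.

Put $\kappa_i=|V(B_i)|-2k$. If $|B_i|=1$, then $\kappa_i=k$. If $|B_i|\ge2$, then $\kappa_i\ge2k$, with equality only when $B_i$ is a twin pair. Indeed, a third word on the symbols of a twin pair would violate the minimum distance.

For $1\le\ell<j$, define
$$B'=B_1\cup\dots\cup B_\ell,\qquad B''=B\setminus B',\qquad\nu=|V(B)\setminus V(B')|,\qquad\kappa=\sum_{i>\ell}\kappa_i.$$

**Claim.** *We have $\nu\le\kappa$. The inequality is strict if $\ell\ge2$ or $j=2$.*

*Proof.* Recall that $|B|\ge4$ and $|V(B)|\le6k$. There are three cases.

*Case $|B''|=1$.* Every symbol of $B$ is repeated, so $\nu=0<\kappa$.

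*Case $|B'|=1$.* Here $\ell=1$ and $\nu=|V(B)|-3k\le3k$. If $j=2$, then $V(B_2)=V(B)$, so $\kappa=\nu+k$. If $j\ge3$, then $B''$ has at least three parts, or has two parts of which one contains at least two words. Either way $\kappa\ge3k$.

*Case $|B'|,|B''|\ge2$.* Here $|V(B')|\ge4k$, so $\nu\le2k\le\kappa$. If $\ell\ge2$, then $|V(B')|\ge4k+1$ and the inequality is strict. If $j=2$ and $\nu=\kappa$, then $B_1$ and $B_2$ are twin pairs. So $B$ is a rectangle by Lemma 4. Its diagonals have length at least $2k$, so $B_1,B_2$ are opposite sides. They therefore use the same difference, which is impossible in a matching. ∎

Now fix $G_1,\dots,G_\ell$ and count conflicts with given values of $\nu$ and the $\kappa_i$. There are $O(1)$ choices for $B'$, then $O(q^\nu)$ choices for the remaining symbols, and then $O(1)$ choices for $B_{\ell+1},\dots,B_j$. Each $B_i$ lies in $O(dq^{-\kappa_i})$ copies. The count is thus $O(d^{j-\ell}q^{\nu-\kappa})$.

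By the Claim, $\Delta_{j,\ell}=O(d^{j-\ell})$ always, and $\Delta_{j,\ell}=O(d^{j-\ell}/q)$ if $\ell\ge2$ or $j=2$. So the matching theorem applies with $\beta=1/v$.

The union of the resulting copies has no bad set, since a bad set would lie in one copy or give a conflict. Its size is at least
$$(1-o(1))\,\frac Zd\cdot\frac{3\gamma}2=\Big(\frac32-o(1)\Big)q^{2k}.$$
This completes the proof of Theorem 1. ∎

## 5. Larger coalitions

### 5.1 The known lower bound

For completeness, we recall why $S_t(n,q)=\Omega(q^{tn/(2t-1)})$ [8, 9]. Keep each word independently with probability $p=cq^{-(t-1)n/(2t-1)}$, where $c>0$ is a small constant.

A $t$-bad set of $b$ words has $b\le t^n$ and uses at most $n\min(t,b/2)$ symbols. For large $q$ we have $p\le1\le pq^{n/2}$. So the expected number of $t$-bad sets is
$$\sum_bO\big(q^{n\min(t,b/2)}p^b\big)=O(q^{tn}p^{2t})=O(c^{2t-1}pq^n).$$
Deleting a word from each leaves $\Omega(pq^n)$ words on average.

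It therefore suffices to prove the upper bounds in Theorem 2, and only for $M_t$.

### 5.2 Signed sums and Theorem 2(a)

Let $\chi(c)\in\mathbb Z^{[n]\times Q}$ be the indicator vector of the symbols of $c$. A *signed sum* is a formal integer combination $z=\sum_{c\in C}z_c\,c$. Its *support* is $\{c:z_c\ne0\}$, its *size* is $\sum|z_c|$, and its *weight* is the $\ell_1$-norm of $\chi(z)=\sum z_c\chi(c)$.

A $t$-MIPPC has no nonzero signed sum of size at most $2t$ and weight zero. The positive and negative parts of such a sum would have equal size, at most $t$. Their supports would be disjoint and have the same descendant set.

Let $\Lambda$ consist of the zero vector and the signed unit vectors, so $|\Lambda|=2nq+1$. If $z$ has weight at most an integer $f$, then $\chi(z)$ is the sum of an ordered *list* of $f$ elements of $\Lambda$. We use the following cancellation rule:
$$\text{if lists of length $f$ for $z,z'$ agree in $a$ positions, then $z-z'$ has weight at most $2(f-a)$.}\tag{5}$$

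**Lemma 7** (cf. [10]). *Let $s,J,r$ be fixed positive integers with $2^Js\le2t$. In a $t$-MIPPC, any family of nonzero signed sums with pairwise disjoint supports, sizes at most $s$, and weights at most $2r(1-2^{-J})$ has $O(q^r)$ members.*

*Proof.* Starting from the given family at stage $0$, we maintain at stage $i$ a family of nonzero sums with disjoint supports, sizes at most $2^is$, and weights at most $w_i=2r(1-2^{i-J})$.

For $i<J$, give each member a list of length $\lfloor w_i\rfloor\ge r$. Pair members whose lists agree in the first $r$ positions, leaving at most $|\Lambda|^r$ unpaired. By (5), the differences of the pairs have weight at most $2(w_i-r)=w_{i+1}$. They form the next family.

Since $w_J=0$, the family at stage $J$ is empty. So the original family has at most $(2^J-1)|\Lambda|^r$ members. ∎

Apply the lemma to the individual words, with $s=1$, $2^J=2t$ and $r=\lceil tn/(2t-1)\rceil$. This proves Theorem 2(a).

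### 5.3 Proof of Theorem 2(b)

Repeated doubling from single words produces only sizes that are powers of two. To reach a size close to an arbitrary $2t$, we start from alternating sums along paths. These paths overlap, so the main task is to prevent their formal sums from cancelling to zero.

**Parameters.** Let $t$ be large, and let $u=2^L\ge4$ be the largest power of two with $16u^5\le t$. Choose $J\ge1$ such that $u\le2t/(2^Ju)<2u$, and put
$$m=\Big\lfloor\frac{2t}{2^Ju}\Big\rfloor,\qquad s=um,\qquad r=2^J(u-1)(m-1).$$
Since $2^J>2t/(u(m+1))$ and $u\le m<2u$, we have
$$2^Js\le2t,\qquad r\ge2t(1-3/u)\ge t/2\ge s^2m.\tag{6}$$

We will prove
$$M_t(2r-2,q)=O(q^r).\tag{7}$$
By (2), monotonicity in the length, and (6), this gives the required bound
$$R_t\le\frac r{2r-2}\le\frac12+\frac1{4t}+O\Big(\frac1{ut}\Big)=\frac12+\frac1{4t}+O(t^{-6/5}).$$

Suppose (7) fails. Take a sequence of $t$-MIPPCs $C$ of length $2r-2$ with $q\to\infty$ and $|C|/q^r\to\infty$.

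**Step 1: remove light sums.** Call a nonzero signed sum *light* if it has size at most $s$ and weight at most
$$w=2r(1-2^{-J})=2r-2(u-1)(m-1).$$
Delete the supports of a maximal family of light sums with pairwise disjoint supports. By Lemma 7, this deletes $O(q^r)$ words. We may therefore assume that $C$ has no light sum.

Put $a=r+m-2$ and $f_i=2a-2^{i+1}(m-1)$. Then
$$f_0=2r-2,\qquad f_{i+1}=2(f_i-a),\qquad f_L=w-2.$$
For $0\le i\le L$ we construct a set $F_i$ of nonzero signed sums such that:

(i) each member has size at most $2^im$ and weight at most $f_i$;

(ii) each word lies in the supports of $O(q^{m-1})$ members;

(iii) $|F_i|/q^{a+1}\to\infty$.

Any member of $F_L$ is light, which will be the desired contradiction.

**Step 2: construct $F_0$.** Regard each word as an edge of a bipartite graph, joining its first half to its second half. Split each vertex of degree $d$ into $\lceil d/q\rceil$ vertices of degree at most $q$. The resulting graph has at most $2|C|/q+2q^{r-1}\le4|C|/q$ vertices. Repeatedly delete vertices of degree below $q/8$. At least $|C|/2$ edges remain.

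The remaining graph has $\Omega(|C|q^{m-1})$ paths with $m$ edges, and each edge lies in $O(q^{m-1})$ of them. Let $F_0$ consist of the alternating sums of the edges along these paths. A sum determines its path up to reversal. The symbols at internal vertices cancel, so each sum has weight at most $2r-2$. Since $a+1=r+m-1$, properties (i)–(iii) hold.

**Step 3: pass from $F_i$ to $F_{i+1}$, for $i<L$.** Fix a list of length $f_i$ for each member of $F_i$. Choose a maximal collection of disjoint pairs $\{z,z'\}\subseteq F_i$ such that $z,z'$ have disjoint supports and their lists agree in at least $a$ positions. Let $F_{i+1}$ consist of one difference $z-z'$ from each pair.

These differences are nonzero. They satisfy (i) by (5), and they inherit (ii). Each difference arises from at most $2^s$ pairs, because $z$ is its restriction to a subset of its support. So (iii) follows once we show that the set $U$ of unpaired members has size $O(q^{a+1})$.

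By (6), $f_i\ge2a-s\ge a+s$. Let $T$ be the first $a+s$ list positions. *Distinct members of $F_i$ have distinct lists on $T$.* Otherwise their difference would be nonzero, of size at most $s$, and of weight at most
$$2(f_i-a-s)\le2(r-s)\le w,$$
so it would be light.

Put $h=sm$. By (6), we can choose disjoint sets $T_1,\dots,T_h\subseteq T$, each of size $s$. For each $j$, partition $U$ into *$j$-classes* according to the list entries on $T\setminus T_j$. There are at most $|\Lambda|^a$ such classes.

By maximality of the pairing, any two members of a class have intersecting supports. Hence, in every nonempty subset of a class, some word lies in the supports of at least a fraction $1/s$ of the members. We now thin $U$ in three stages.

1. For $j=1,\dots,h$ in turn, choose such a word for the surviving members of each $j$-class, and discard the members not containing it. At least $s^{-h}|U|$ members survive. Each survivor $z$ has words $x_1(z),\dots,x_h(z)$ in its support, where $x_j(z)$ depends only on its $j$-class.

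2. Since $h=sm$, each survivor has an $m$-set $I\subseteq[h]$ on which the words $x_j(z)$ coincide. Keep only survivors with the most popular $I$. At least $(2s)^{-h}|U|$ remain. Write $x(z)$ for the common word. For each $j\in I$, it is constant on the survivors in a $j$-class.

3. Repeatedly discard any $j$-class, with $j\in I$, that has fewer than $q$ survivors. This removes at most $mq|\Lambda|^a$ members in total.

Suppose a member remains. Starting from it, for each $j\in I$ in turn, move to any survivor in the current $j$-class. There are at least $q$ choices at each move. Within $T$, that move changes only entries in $T_j$, and different choices give different entries there.

We therefore reach at least $q^m$ distinct members. All of them contain the same word $x(z)$ in their supports. This contradicts (ii) for large $q$.

So nothing remains, and $|U|\le(2s)^hmq|\Lambda|^a=O(q^{a+1})$. This completes the induction, and proves (7) and Theorem 2. ∎

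## 6. The exact value for length three

The upper bound in Theorem 3 is (3) with $\ell=1$. For the lower bound we use the criterion of [1, Section V]: a code of length 3 is a 2-SMIPPC if and only if it contains no rectangle and no five words
$$(a,b,c),\ (a',b,c),\ (a,b',c),\ (a,b,c'),\ (a',b',c')\qquad(a\ne a',\ b\ne b',\ c\ne c').\tag{8}$$

Call a 2-SMIPPC of length 3 *good* if it consists of all $q$ constant words and $3\binom q2$ words with three distinct entries. A good code has the size in (1).

The optimal codes of [1, Section V] for $q=5,6,7,8$ are good. Their words are translates of words $(0,y,2y)$ and $(0,s,3s)$ modulo 5 or 7. For $q=6,8$ they also include $(\infty,\infty,\infty)$ and the translates of the cyclic shifts of $(\infty,0,3)$.

**Good codes for $q=9,27$.** Choose $\alpha\in\mathbb F_q\setminus\mathbb F_3$. Let $A$ contain exactly one element of each pair $\{s,-s\}$ with $s\neq0$. Take the union of
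$$C_+=\{(g,g+y,g+\alpha y):g,y\in\mathbb F_q\},\qquad C_-=\{(g,g+s,g-\alpha s):g\in\mathbb F_q,\ s\in A\}.$$
The two parts are disjoint, and each has minimum distance at least 2.

The word $(0,s,-\alpha s)$ has exactly three neighbours at distance one in $C_+$. They are obtained by changing its first, second or third entry to $2\alpha s/(\alpha-1)$, $-s$ or $\alpha s$, respectively. In each coordinate the change is a fixed nonzero multiple of $s$. So each unordered pair of values in that coordinate comes from exactly one pair of neighbours, and there is no rectangle.

In (8), the first word has a neighbour in every direction. It cannot be a translate of $(0,y,\alpha y)$, since that would require both $y\in A$ and $-y\in A$. If it is a translate of $(0,s,-\alpha s)$, then the fifth word is a translate of
$$s\cdot\big(2\alpha/(\alpha-1),\,-1,\,\alpha\big).$$
For this word $(x_3-x_1)/(x_2-x_1)=\alpha^2$ in characteristic 3. As $\alpha^2\ne\pm\alpha$, it is not in the code. So the code is good.

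**Combining good codes.** A pairwise balanced design on $Q$ is a family of blocks covering each pair of points exactly once. Place a good code on each block and take the union. It has $q$ constant words and $3\binom q2$ words with distinct entries.

Two words at distance one share two distinct values, so they come from the same block. A rectangle consists of two such pairs with the same two values in the differing coordinate, so it would lie in one block's code. In (8), the first four words would come from one block. That block contains $a',b',c'$, so the fifth word would belong to its code too. Hence the union is good.

Designs with block sizes in $\{5,6,7,8,9\}$ exist for every $q\ge10$ outside
$$[10,20]\cup[22,24]\cup[27,29]\cup[32,34]$$
by [14]. Among these exceptional values, (1) and the code for $q=27$ cover all but $10,15,16,22,28,33,34$. This proves Theorem 3. ∎
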